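\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\conv}{{\rm conv}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Mean outer radii of random polytopes]{An elementary proof of the
estimate for the mean outer radii of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso-Guti\'errez, Dafnis,
Hern\'andez Cifre and Prochno on the mean outer radii of the convex hull of
$N$ random points in an isotropic convex body $K\subset\R^n$. It relies only
on the Pr\'ekopa--Leindler inequality, two one-dimensional estimates and
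Sudakov's inequality. The deviation inequality of Paouris, which the earlier
proofs quote, is proved here in half a page. The argument gives the order
$\max\{\sqrt k,\sqrt{\log N}\}L_K$ with high probability for every
$N\leq e^{\sqrt n}$, and for all $k$ at once.
\end{abstract}

\maketitle

\section{Introduction and Notation}

The convex hull of independent random points in a convex body is a basic
model of geometric probability. In high dimensions its size has usually been
estimated by comparing it with an $L_q$-centroid body \cite{DGT1,DGT2} and
then applying the theorems of Paouris \cite{P1,P2}. The purpose of this note
is to show that the mean outer radii can be estimated without this theory.

We write $\inner{\cdot}{\cdot}$ and $|\cdot|$ for the scalar product and the
Euclidean norm of $\R^n$, and $B_2^n$ and $S^{n-1}$ for the unit ball and
sphere. The Grassmannian $G_{n,k}$ carries its Haar probability measure
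$\nu_{n,k}$, and $P_F$ is the orthogonal projection onto $F\in G_{n,k}$. The
letters $c,C$ stand for positive absolute constants, and $a\simeq b$ means
$ca\leq b\leq Ca$.

Let $K\subset\R^n$ be an \emph{isotropic} convex body: it has volume one and
centroid $0$, and $\int_K\inner{x}{\theta}^2dx$ takes the same value $L_K^2$
for all $\theta\in S^{n-1}$. Let $X_1,\dots,X_N$ be independent and uniform in
$K$, and put $K_N=\conv\{X_1,\dots,X_N\}$. The \emph{outer radius} and the
\emph{$k$-th mean outer radius} of a compact convex set $A$ are
\[
R(A)=\max_{x\in A}|x|,\qquad
\widetilde R_k(A)=\int_{G_{n,k}}R(P_FA)\,d\nu_{n,k}(F).
\]

Alonso-Guti\'errez, Dafnis, Hern\'andez Cifre and Prochno
\cite[Theorem 1.1]{ADHP} proved the following theorem for
$n\leq N\leq e^{\sqrt n}$, with $\log(N/n)$ in place of $\log N$ in the lower
bound. The version we prove contains theirs.

\begin{thm}\label{thm:main}
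Let $K\subset\R^n$ be an isotropic convex body, $1\leq N\leq e^{\sqrt n}$ and
$s>0$. With probability greater than $1-N^{-s}$, the inequalities
\[
c_1(s)\max\left\{\sqrt k,\sqrt{\log N}\right\}L_K\leq\widetilde R_k(K_N)
\leq c_2(s)\max\left\{\sqrt k,\sqrt{\log N}\right\}L_K
\]
hold simultaneously for all $1\leq k\leq n$. Here $c_1(s),c_2(s)>0$ depend
only on $s$.
\end{thm}

The proof in \cite{ADHP} uses Paouris' estimates for the positive and negative
moments of the Euclidean norm, together with the lower bound for the volume of
$K_N$ from \cite{DGT1,DGT2}. The simplest proof we know of is due to
Giannopoulos, Hioni and Tsolomitis \cite[Section 4]{GHT}. By concentration on
the sphere and Dvoretzky's theorem, they reduce the problem to the outer
radius and the mean width of the polytope. They estimate these by means of
Paouris' deviation and small ball inequalities, his formula for the mean width
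of centroid bodies, and the theorem of \cite{DGT1} that the polytope contains
a multiple of a centroid body.

We keep the idea of this reduction, in a form that needs only the moments of a
$\chi^2$ variable, and we use none of the results just listed. Two arguments
replace them. For the lower bound, a one-dimensional tail estimate lets us
select $N^c$ sample points at mutual distances at least $c\sqrt n\,L_K$, and
Sudakov's inequality applies to them. For the upper bound, some form of
Paouris' deviation inequality is unavoidable (Remark \ref{rmk:paouris}), so we
prove it directly, by one application of the Pr\'ekopa--Leindler inequality to
concentric balls.

The other proofs of the deviation inequality that we know need more. The short
proof of Adamczak, Lata{\l}a, Litvak, Oleszkiewicz, Pajor and
Tomczak-Jaegermann \cite{ALLOPT} uses Gaussian concentration and Gordon's
minimax theorem. That of Lee and Vempala, presented in \cite{KL}, uses
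stochastic localization. The inequality also follows from the recent solution
of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL}.

Theorem \ref{thm:main} gives the correct order also when $N$ is proportional
to $n$. In that range \cite{ADHP} determines the order of the expectation
only, using the mean width estimate of \cite{AP}. That estimate rests on the
central limit theorem for convex bodies, and a remark in \cite{AP} indicates
that the same tool gives bounds with high probability. Here the formula for
the expectation \cite[Theorem 1.2]{ADHP} needs no further input.

\begin{thm}\label{thm:exp}
Let $K\subset\R^n$ be an isotropic convex body, $1\leq N\leq e^{\sqrt n}$ and
$1\leq k\leq n$. Then
\[
\E\widetilde R_k(K_N)\simeq\max\left\{\sqrt k,\sqrt{\log N}\right\}L_K.
\]
\end{thm}

Section \ref{sec:back} lists the classical facts that we quote. Section
\ref{sec:lemmas} contains four lemmas, and Section \ref{sec:main} deduces the
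two theorems from them. We have not tried to optimize the numerical constants.

\section{Further notation and background results}\label{sec:back}

Since $\widetilde R_k$ is homogeneous, we may replace $X_j$ by $X_j/L_K$ and
drop the factor $L_K$ from both theorems. From now on, then,
$X,X_1,\dots,X_N$ are independent random vectors whose common law $\mu$ has a
log-concave density, mean zero and identity covariance. Nothing else about
$\mu$ will be used. We denote by $G$ a standard Gaussian vector in $\R^n$.

The first fact is a standard consequence of the Pr\'ekopa--Leindler
inequality.

\begin{proposition}[Pr\'ekopa, \cite{Pr}]\label{prop:PL}
Let $\eta$ be a measure on $\R^n$ with a log-concave density. For convex
bodies $A,B$ and $0<\lambda<1$,
\[
\eta(A)^\lambda\eta(B)^{1-\lambda}\leq\eta\bigl(\lambda A+(1-\lambda)B\bigr).
\]
Moreover, the marginals of a log-concave probability density are log-concave.
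\end{proposition}

In particular, the next statement applies to $\xi=\inner{X}{\theta}$ for every
$\theta\in S^{n-1}$.

\begin{proposition}[see {\cite[Lemmas 5.5 and 5.7]{LV}}]\label{prop:1d}
Let $\xi$ be a real random variable with a log-concave density, mean $0$ and
variance $1$. For all $u>0$,
\[
\Pro(|\xi|\leq u)\leq 2u\qquad\text{and}\qquad\Pro(|\xi|>u)\leq e^{1-u}.
\]
\end{proposition}

Integrating the second bound gives $\E e^{|\xi|/2}\leq2\sqrt e<4$, and so
\begin{equation}\label{eq:laplace}
\int e^{\inner{x}{v}}\,d\mu(x)\leq4\qquad\text{whenever }|v|\leq1/2.
\end{equation}

\begin{proposition}[Sudakov, see {\cite[Theorem 3.18]{LT}}]\label{prop:sud}
If $y_1,\dots,y_m\in\R^n$ and $|y_i-y_j|\geq r$ for all $i\neq j$, then
$\E\max_i\inner{y_i}{G}\geq c\,r\sqrt{\log m}$.
\end{proposition}

\section{Preliminary lemmas}\label{sec:lemmas}

The first lemma is deterministic. It takes the place of the formula for
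$\widetilde R_k$ in terms of radius and mean width used in \cite{GHT}. As in
\cite{ADHP}, a maximum of $N$ terms is bounded through a moment of order about
$\log N$.

\begin{lemma}\label{lem:det}
Let $A=\conv\{x_1,\dots,x_N\}\subset\R^n$ and $1\leq k\leq n$. Then
\begin{equation}\label{eq:radius}
\sqrt{\frac{k}{3n}}\,R(A)\leq\widetilde R_k(A)
\leq\sqrt{\frac{e(k+2\log N)}{n}}\,R(A).
\end{equation}
If $m$ of the points $x_j$ have mutual distances at least $r$, then also
\begin{equation}\label{eq:width}
\widetilde R_k(A)\geq c\,r\sqrt{\frac{\log m}{n}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ have law $\nu_{n,k}$, so that $\widetilde R_k(A)=\E\max_j|P_Fx_j|$.
For an integer $q\geq1$, rotation invariance gives
$\E|P_Fx|^{2q}=a_q|x|^{2q}$ with $a_q$ independent of $x$. Integrating this
identity against the Gaussian measure shows that $a_q$ is a ratio of $\chi^2$
moments:
\[
a_q=\frac{k(k+2)\cdots(k+2q-2)}{n(n+2)\cdots(n+2q-2)}.
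\]
For $q=\lfloor\log N\rfloor+1$ we obtain
\[
\widetilde R_k(A)\leq\Bigl(\sum_{j=1}^N\E|P_Fx_j|^{2q}\Bigr)^{\frac1{2q}}
\leq N^{\frac1{2q}}\sqrt{\frac{k+2q-2}{n}}\,R(A),
\]
which gives the upper bound in \eqref{eq:radius}. Since $a_1=k/n$ and
$a_2\leq3a_1^2$, H\"older's inequality gives, for $x\neq0$,
\[
\E|P_Fx|\geq\frac{(\E|P_Fx|^2)^{3/2}}{(\E|P_Fx|^4)^{1/2}}
\geq\sqrt{\frac{k}{3n}}\,|x|.
\]
The lower bound follows on taking for $x$ the longest $x_j$.

Finally, given $F$, let $\theta$ be uniform on the unit sphere of $F$. Then
$\theta$ is uniform on $S^{n-1}$ and $|P_Fx|\geq\inner{x}{\theta}$ for all
$x$. Hence
\[
\widetilde R_k(A)\geq\E\max_j\inner{x_j}{\theta}
=\frac{\E\max_j\inner{x_j}{G}}{\E|G|}.
\]
As $\E|G|\leq\sqrt n$, Proposition \ref{prop:sud} yields \eqref{eq:width}.
\end{proof}

The second lemma is Paouris' deviation inequality \cite{P1}. We have not found
the proof below in the literature, but its devices are familiar. The Gaussian
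weights are of the kind used in Eldan's stochastic localization \cite{E}, and
the formula for their second moment is standard in Gaussian hypothesis testing
\cite{IS}. Fractional moments of partition functions are a common tool for
disordered systems (see, for example, \cite{DGLT}).

\begin{lemma}\label{lem:tail}
For every $t\geq512\sqrt n$ we have $\Pro(|X|>t)\leq16e^{-t/512}$.
\end{lemma}

\begin{proof}
We first bound the measure of the shell $T=\{x:t<|x|\leq2t\}$. Put
$Y=G/(2\sqrt t)$, so that
\begin{equation}\label{eq:gauss}
\E e^{\inner{x}{Y}}=e^{|x|^2/(8t)}\qquad\text{for all }x\in\R^n,
\end{equation}
and consider the following functions of $Y$:
\[
W=\int_Te^{\inner{x}{Y}-|x|^2/(8t)}\,d\mu(x),\qquad
Z(a)=\int_{aB_2^n}e^{\inner{x}{Y}}\,d\mu(x)\quad(a>0).
\]
By Fubini's theorem, \eqref{eq:gauss} and \eqref{eq:laplace},
\[
\E W=\mu(T),\qquad
\E W^2=\int_T\int_Te^{\inner{x}{x'}/(4t)}\,d\mu(x)\,d\mu(x')\leq4\mu(T).
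\]
Let $\lambda=1/32$. H\"older's inequality gives
$(\E W)^{2-\lambda}\leq\E W^\lambda\,(\E W^2)^{1-\lambda}$. Also
$W\leq e^{-t/8}Z(2t)$, because $|x|>t$ on $T$. Therefore
\begin{equation}\label{eq:frac}
\mu(T)\leq4\,\E W^\lambda\leq4e^{-\lambda t/8}\,\E\bigl[Z(2t)^\lambda\bigr].
\end{equation}

Now let $r=\lambda t\geq16\sqrt n$. Since $\E|X|^2=n$, Markov's inequality
gives $\mu(rB_2^n)\geq1/2$. If $b\in rB_2^n$ is the barycenter of $\mu$
conditioned on $rB_2^n$, then $Z(r)\geq\frac12e^{\inner{b}{Y}}$ by Jensen's
inequality. For each value of $Y$ the measure $e^{\inner{x}{Y}}d\mu(x)$ has a
log-concave density, and $2\lambda t+(1-\lambda)r\leq3r$. So Proposition
\ref{prop:PL} gives $Z(2t)^\lambda Z(r)^{1-\lambda}\leq Z(3r)$, whence
\[
Z(2t)^\lambda\leq2\int_{3rB_2^n}e^{\inner{x-(1-\lambda)b}{Y}}\,d\mu(x).
\]
In this integral $|x-(1-\lambda)b|\leq4r=4\lambda t$, and $b$ does not depend
on $Y$. Thus $\E[Z(2t)^\lambda]\leq2e^{2\lambda^2t}$ by \eqref{eq:gauss}. This
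exponent is quadratic in $\lambda$, while the gain in \eqref{eq:frac} is
linear, and we get
\[
\mu(T)\leq8e^{-\lambda t/8+2\lambda^2t}=8e^{-t/512}.
\]
Applying this bound to $t,2t,4t,\dots$ and using $t\geq512$, we conclude that
\[
\Pro(|X|>t)\leq8\sum_{i\geq0}e^{-2^it/512}
\leq8e^{-t/512}\sum_{i\geq0}e^{-i}\leq16e^{-t/512}.\qedhere
\]
\end{proof}

For the lower bound a crude small ball estimate is enough, because it will be
applied to many independent points.

\begin{lemma}\label{lem:small}
For every $\varepsilon>0$ we have
$\Pro(|X|\leq\varepsilon\sqrt n)\leq6\varepsilon$.
\end{lemma}

\begin{proof}
If $|X|\leq\varepsilon\sqrt n$, then at least $3n/4$ coordinates of $X$ lie in
$[-2\varepsilon,2\varepsilon]$. By Proposition \ref{prop:1d}, the expected
number of such coordinates is at most $4\varepsilon n$. Markov's inequality
bounds the probability by $16\varepsilon/3$.
\end{proof}

The last lemma supplies the separated points required in \eqref{eq:width}.

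\begin{lemma}\label{lem:sep}
For every $s>0$ there is $N_0(s)\geq2$ with the following property. If
$N_0(s)\leq N\leq e^{\sqrt n}$, then with probability at least $1-N^{-s}/4$
there are $m=\lceil N^{1/48}\rceil$ points among $X_1,\dots,X_N$ whose mutual
distances exceed $r=\sqrt n/24$.
\end{lemma}

\begin{proof}
Take $m$ disjoint blocks of $\lfloor N/m\rfloor$ sample points each. We go
through the blocks in order and try to select one point from each. Suppose
that $y_1,\dots,y_l$ have been selected from the first $l$ blocks, where
$0\leq l<m$. Call $x$ \emph{admissible} if
\[
|x|>2r\qquad\text{and}\qquad\inner{x}{y_i/|y_i|}\leq r\quad(1\leq i\leq l).
\]
Let $y_{l+1}$ be the first admissible point of the next block; if there is
none, the selection fails. Selected points are separated, since for $i<j$
\[
|y_i-y_j|\geq\inner{y_i-y_j}{y_i/|y_i|}>2r-r=r.
\]

The next block is independent of $y_1,\dots,y_l$. By Lemma \ref{lem:small},
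Proposition \ref{prop:1d} and the inequality $e^{-r}\leq N^{-1/24}$, each of
its points is inadmissible with conditional probability at most
\[
\frac12+l\,e^{1-r}\leq\frac12+eN^{-1/48}\leq\frac34,
\]
provided that $N$ exceeds an absolute constant. So the selection fails with
probability at most $m(3/4)^{\lfloor N/m\rfloor}$. This is at most $N^{-s}/4$
when $N$ is large enough in terms of $s$ alone.
\end{proof}

\section{The Order of the Mean Outer Radii of Random Polytopes}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $R(K_N)=\max_j|X_j|$. By Lemma \ref{lem:tail}, the union bound and
$N\leq e^{\sqrt n}$,
\begin{equation}\label{eq:up}
\Pro\bigl(R(K_N)>512(s+5)\sqrt n\bigr)\leq16e^{-(s+4)\sqrt n}
\leq\tfrac13N^{-s}.
\end{equation}
Outside this event, \eqref{eq:radius} gives the upper bound for all $k$, with
$c_2(s)=C(s+1)$.

For the lower bound put $\varepsilon=e^{-s}/24$. By Lemma \ref{lem:small} and
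independence,
\[
\Pro\bigl(R(K_N)\leq\varepsilon\sqrt n\bigr)\leq(e^{-s}/4)^N
\leq\tfrac14N^{-s}.
\]
Outside this event, \eqref{eq:radius} gives
$\widetilde R_k(K_N)\geq\varepsilon\sqrt{k/3}$ for all $k$. If $N<N_0(s)$ this
is already the required bound, because then $\log N\leq k\log N_0(s)$. If
$N\geq N_0(s)$, Lemma \ref{lem:sep} and \eqref{eq:width} show that, outside a
further event of probability at most $N^{-s}/4$, we also have
$\widetilde R_k(K_N)\geq c\sqrt{\log N}$ for all $k$.

The exceptional events have total probability at most
$\frac56N^{-s}<N^{-s}$.
\end{proof}

\begin{rmk}\label{rmk:paouris}
For $k=n$, $s=1$ and $N=\lfloor e^{\sqrt n}\rfloor$, the upper bound in
Theorem \ref{thm:main} implies $\Pro(|X|>C\sqrt n)\leq2e^{-\sqrt n}$. Every
proof of the theorem therefore has to establish or quote this case of Paouris'
inequality, which is why we included a proof of Lemma \ref{lem:tail}.
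\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The preceding proof, with $s=1$, gives the lower bound of Theorem
\ref{thm:main} with probability at least $1/6$. Since
$\widetilde R_k(K_N)\geq0$, the lower bound for the expectation follows. The
probability in \eqref{eq:up} is at most $e^{-s}$, and integrating over $s>0$
gives $\E R(K_N)\leq C\sqrt n$. Taking expectations in \eqref{eq:radius}
yields the upper bound.
\end{proof}

\begin{rmk}
The proofs apply to every log-concave law with mean zero and identity
covariance, with $L_K$ replaced by $1$. They also cover
$\conv\{\pm X_1,\dots,\pm X_N\}$, which has the same mean outer radii as
$K_N$.
\end{rmk}

\end{document}
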